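# Tilt Assembly Is NP-Complete in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

In tilt assembly, a shape grows from a seed tile by adding one tile at a time; each tile travels along a straight line and sticks at first contact. The Tilt Assembly Problem (TAP) asks whether a given shape can be grown in this way. Becker et al. decided it in $O(N\log N)$ time for hole-free polyominoes with $N$ tiles, proved it NP-hard in three dimensions, and asked for its complexity on polyominoes with holes. We settle this question: TAP is NP-complete in the plane. We also reduce the running time for hole-free polyominoes to $O(N)$.

## 1 Introduction

Particles at micro-scale are hard to steer individually, but a magnetic field or gravity can move all of them at once. If they bond on contact, this gives a way of manufacturing: keep a partial object in place and drop new particles onto it from the four compass directions. Manzoor et al. [9] demonstrated the process in hardware. Becker et al. [4] showed that every shape obtainable in this way can also be mass-produced in a pipeline.

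The basic algorithmic task is therefore to recognize these shapes. A tile must not come too early, because it needs a neighbor to stick to. It must not come too late, because other tiles may get in its way. Without holes, a greedy algorithm reconciles the two demands [4]. With holes, one has to choose where each cycle is closed, and the greedy algorithm fails. Can these choices be made efficiently?

### 1.1 Our Contribution

We show that they cannot, unless P = NP. Table 1 summarizes our results.

| Shapes | Becker et al. [4] | This paper |
|---|---|---|
| 2D, simple | $O(N\log N)$ | $O(N)$ (Theorem 2) |
| 2D, general | open | **NP-complete** (Theorem 3) |
| 3D | NP-hard | |

*Table 1: The complexity of TAP.*

The main result is the hardness theorem. The reduction in [4] uses the third dimension to let parts cover and pass each other. We instead let precedence constraints wind around the seed, alternately clockwise and counterclockwise. They cross at *switches*, where a construction has to respect one of the two directions. A counting argument shows that a column of switches stores a truth value, even though this is not enforced locally. Clauses then access the stored values in queue order.

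### 1.2 Related Work

The model, the blocking sets, and the idea of fixing the seed with a one-way gadget are from [4]. Constructible shapes are also called *drop shapes*, and Balanza-Martinez et al. [2] built universal constructors for them. Larger classes arise when whole subassemblies are dropped [3, 10]. Fekete et al. [6] recently used tilt assembly to build the environments in which other particles move.

The closest hardness results concern other models. Keller et al. [8] allow a tile to follow an arbitrary path and prove NP-completeness in three dimensions. Like them, we start from the planar satisfiability problem of de Berg and Khosravi [5]. Agarwal et al. [1] show that it is NP-hard to split a planar assembly into two connected parts that can be pulled apart. We know of no earlier hardness result for TAP in the plane. Lemma 10 is a form of a classical result by Guibas and Yao [7].

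## 2 Preliminaries

**Polyomino.** A polyomino is a finite set $P\subset\mathbb Z^2$ of *tiles* whose induced grid graph is connected. It is *simple* if $\mathbb Z^2\setminus P$ is connected as well.

**Blocking sets.** The northern blocking set of a position $p$ consists of the tiles $q$ with $q_y>p_y$ and $|q_x-p_x|\le1$. The other three blocking sets are obtained by rotation.

**Construction.** A construction of $P$ is an order $\prec$ of its tiles, the first of which is the *seed*. Every other tile must have an earlier neighbor, and one of its blocking sets must contain no earlier tile. We say that it is added *from* that direction.

**Sweeps.** To add a set of tiles *from the north*, we treat its rows from bottom to top. Each maximal horizontal run is grown from a tile that has a neighbor already present. Tiles of the same sweep do not block each other. Sweeps from the other directions are analogous.

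**Dominance.** For points $u,v$, we write $u\le v$ if this holds in both coordinates.

**Definition 1** (Tilt Assembly Problem). Given a polyomino as a list of its $N$ tiles, TAP asks whether it has a construction.

## 3 Constructibility of Simple Polyominoes

A tile is *convex* if some $2\times2$ square contains it and no other tile. We use the following result [4, Theorem 2 and Lemmas 3 and 4]. Repeatedly delete any convex tile that has an empty blocking set and is not a cut tile. A simple polyomino is constructible if and only if this process ends with a single tile.

**Theorem 2.** *For simple polyominoes, TAP can be solved in $O(N)$ time.*

*Proof.* The coordinates lie in a range of length $N$. Bucket sort therefore gives, in $O(N)$ time, a sorted doubly linked list for every row and column, and pointers from each tile to the up to eight tiles around it.

Whether a blocking set is empty can be read from the ends of three lists. A convex tile with two neighbors is a non-cut tile exactly if the fourth tile of their $2\times2$ square is present, since any other connection between the neighbors would enclose a hole. So a tile can be tested in constant time.

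A deletion preserves simplicity. It can make a tile eligible only if that tile is among the eight around it, or is at an end of one of the three nearest rows or columns. We keep a list of candidates, retest each one before deleting it, and add $O(1)$ candidates per deletion. ∎

## 4 Constructibility of Polyominoes with Holes

**Theorem 3.** *TAP is NP-complete for polyominoes in the plane, whether or not the seed is prescribed.*

A construction is a certificate, so only hardness needs proof. Sections 4.1 and 4.2 show that polyominoes can simulate a problem on directed graphs. Sections 4.3 and 4.4 show that this problem is NP-hard.

### 4.1 A Key Lemma

Apart from connectivity, we need only one restriction on constructions.

**Lemma 4.** *Let $p,q,r$ be tiles with $\{p,r\}=\{q+(-1,1),\,q+(1,-1)\}$. In every construction, $p\prec q$ implies $q\prec r$.*

*Proof.* One of $p,r$ lies in the northern and western blocking sets of $q$, and the other lies in the southern and eastern ones. So they cannot both precede $q$. ∎

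Thus, once a construction moves along a gapless antidiagonal of tiles, it has to continue in that direction. We use this to realize the following structures.

**Definition 5.** A *plan* has *nodes* $\{0,\dots,W\}^2$ and the following parts.

- **Bars.** A vertical bar is a segment $\{i+\frac12\}\times[s,t]$, with *entry* $(i,t)$ and *exit* $(i+1,s)$. A horizontal bar is a segment $[l,r]\times\{j+\frac12\}$, with entry $(r,j)$ and exit $(l,j+1)$.
- **Switches.** Every bar is either *fixed* or part of one switch. A switch consists of a vertical bar and one or two horizontal bars, all crossing at a point $(i+\frac12,j+\frac12)$. Its *low corner* is $(i,j)$ and its *high corner* is $(i+1,j+1)$. If there are two horizontal bars, they satisfy $l_1<l_2$ and $r_1<r_2$, and we call them the *lower* and the *upper* bar. A single horizontal bar counts as upper.
- **Returns.** Some fixed bars form a sequence of returns, with numbers $0<x_1<x_2<\cdots$ and $0<y_1<y_2<\cdots$. The $k$-th return is either vertical with exit $(x_k,0)$ and *target* $(0,y_k)$, or horizontal with exit $(0,y_k)$ and target $(x_k,0)$. Its *shadow* is the set of nodes with $x\ge x_k$ or $y\ge y_k$.

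Two bars that are not in the same switch have distance at least 2 and are not collinear. The crossing of a switch has distance at least 2 from the ends of its bars.

A *setting* activates, in each switch, either the vertical bar or all horizontal bars. Fixed bars are always active. The digraph of a setting has these arcs:

1. from each node to its right and upper neighbors;
2. from the entry of each active bar to its exit;
3. for each inactive bar, an *output half* from the low corner to the exit, and an *input half* from the entry to the high corner;
4. from the entry of each return to its target.

The setting is *acyclic* if this digraph is. For an active bar of a switch, the two halves are implied by the other arcs.

### 4.2 From Plans to Polyominoes

**Lemma 6.** *From a plan we can compute, in time polynomial in $W$, a set $P$ of tiles that is a constructible polyomino if and only if the plan has an acyclic setting. In that case, a construction can start at a designated tile.*

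We first describe $P$.

**Nodes.** Node $(i,j)$ is centered at $(100i,100j)$. In local coordinates, it is the path
$$(-2,0),\ (-2,1),\ (-1,1),\ (0,1),\ (1,1),\ (2,1),\ (2,0),$$
and its *head* is $(0,1)$. Straight lines of tiles leave it to the right at $(3,0)$ and upwards at $(0,2)$. The entering horizontal line ends at $(-3,0)$. The entering vertical line ends with $(0,-2),(0,-1),(-1,-1)$, so it touches the node only diagonally. Entering lines come from the neighboring nodes unless stated otherwise.

In row 0, only targets have an entering vertical line. In column 0, only targets and $(0,0)$ have an entering horizontal line. At the other nodes of column 0, we omit $(-2,0),(-2,1),(-1,1),(-1,-1)$ and run the vertical line straight to the head.

**Fixed bars.** A vertical bar is a path that leaves its entry to the right, turns down at abscissa $100i+50$, and ends at ordinate $100s$. For $s\le j'\le t$, the horizontal line entering $(i+1,j')$ starts on this path instead of at $(i,j')$. Horizontal bars are the mirror image.

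**Switches.** We place Figure 1 with its origin at $(100i+50,100j+50)$. The digits divide its tiles into nine groups.

```
 y\x -6 -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9 10 11 12 13 14 15 16
   7  .  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
   6  .  6  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
   5  .  .  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
   4  .  .  .  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
   3  2  2  2  2  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
   2  .  .  .  2  2  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
   1  1  1  1  1  1  2  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
   0  .  .  .  .  1  1  5  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .  .
  -1  .  .  .  .  1  .  4  5  6  .  .  .  .  .  .  .  .  .  .  .  .  .  .
  -2  .  .  .  .  1  .  4  4  5  6  .  .  .  .  .  .  .  .  .  .  .  .  .
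  -3  .  .  .  .  1  .  .  4  .  5  .  .  .  .  .  .  .  .  .  .  .  .  .
  -4  .  .  .  .  1  .  .  4  .  5  5  8  .  .  .  .  .  .  .  .  .  .  .
  -5  .  .  .  .  1  .  .  4  .  .  .  5  8  .  .  .  .  .  .  .  .  .  .
  -6  .  .  .  .  1  .  .  4  4  4  4  4  4  8  .  .  .  .  .  .  .  .  .
  -7  .  .  .  .  1  .  .  .  .  .  .  .  4  4  8  .  .  .  .  .  .  .  .
  -8  .  .  .  .  1  .  .  .  .  .  .  .  .  4  .  8  8  .  .  .  .  .  .
  -9  .  .  .  .  1  .  .  .  .  .  .  .  .  4  4  .  8  8  8  8  8  8  8
 -10  .  .  .  .  1  .  .  .  .  .  .  .  .  .  4  4  .  .  .  .  .  .  .
 -11  .  .  .  .  1  .  .  .  .  .  .  .  .  .  .  4  4  7  .  .  .  .  .
 -12  .  .  .  .  1  .  .  .  .  .  .  .  .  .  .  .  .  3  7  .  .  .  .
 -13  .  .  .  .  0  3  3  3  3  3  3  3  3  3  3  3  3  3  3  7  .  .  .
 -14  .  .  .  .  0  .  .  .  .  .  .  .  .  .  .  .  .  .  3  .  7  7  .
 -15  .  .  .  .  0  .  .  .  .  .  .  .  .  .  .  .  .  .  3  .  .  7  7
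 -16  .  .  .  .  0  .  .  .  .  .  .  .  .  .  .  .  .  .  3  .  .  .  .
```
*Figure 1: The switch. Dots are empty positions.*

Seven *arms* leave the figure, and each keeps its group number.

- Arms 6, 7 and 8 come from the entries of the vertical, lower and upper bar, as for fixed bars.
- Arms 3, 1 and 2 continue to the row or column of the respective exit.
- Arm 0 turns left at ordinate $100j$ and is the horizontal line leaving the low corner.

Entering lines start on arms 1, 2, 3, 6 and 8 as they do on fixed bars. Where two horizontal arms overlap, they start on the upper one. If there is no lower bar, we omit the tiles of group 7 with $x\ge14$ and those of group 1 with $x\le-4$.

**Returns.** If the $k$-th return is vertical, its path continues down to ordinate $-100k$, left to abscissa $-100k$, and up to ordinate $100y_k$. There it becomes the line entering its target. Horizontal returns are the mirror image. These paths are nested and disjoint.

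**Seed.** The line entering node $(0,0)$ starts with the spiral
$$(0,0),(0,1),(-1,1),(-2,1),(-2,0),(-2,-1),(-2,-2),(-1,-2),(0,-2),(1,-2),(1,-1),$$
translated by $(-20,1)$. Its first tile is the designated seed.

*Proof of Lemma 6, from a construction to a setting.* Fix a construction of $P$. The seed lies in the spiral, since otherwise both antidiagonal neighbors of the spiral's first tile would precede that tile, contradicting Lemma 4.

In each switch, contract the part of Figure 1 that is connected to arm 0. Every node, bar, entering arm and contracted part is attached through exactly one line leading into it. As $P$ is connected, the result is a tree rooted at the spiral, and every line is built away from the root.

In particular, each line entering a node precedes the node's head. For a line that touches only diagonally, this follows from $(0,-2)\prec(-1,-1)$ and Lemma 4, which give $(-1,-1)\prec(-2,0)$.

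We order the nodes by their heads. This order respects the arcs of fixed bars and returns, all halves of switches, and the arcs of type 1 whose lines start at a node. It also respects the other arcs of type 1. For example, if the line entering $(i+1,j')$ starts on a fixed bar or on arm 6, follow column $i$ from $(i,j')$ up to the entry. If it starts on arm 3, follow column $i$ up to the low corner. The horizontal case is the same, using the upper entry for arm 8. The input half of a lower bar is implied by that of the upper bar.

It remains to choose the setting. In the coordinates of Figure 1, write
$$m_k=(k,-1-k),\qquad u_k=(k,-k),\qquad v_k=(k,1-k).$$
Arms 6, 8 and 7 force $v_{-5}\prec v_{-4}$, $v_{10}\prec v_9$ and $u_{15}\prec u_{14}$. Lemma 4 extends these to
$$v_{-4}\prec v_{-3}\prec\dots\prec v_3,\qquad v_9\prec v_8\prec\dots\prec v_5,\qquad u_{14}\prec u_{13}\prec u_{12}\prec u_{11},$$
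the last one only if there is a lower bar. The only neighbors of $m_3$ are $u_3$ and $u_4$, so $m_3$ comes after the earlier of the two.

**Case $u_3\prec u_4$.** The earlier neighbor of $u_3$ must be $v_3$. Lemma 4 gives $u_3\prec u_4\prec\dots\prec u_7$. The neighbors of $v_7$ are $u_6$ and $u_7$, so $u_6\prec v_7\prec v_6\prec v_5$. Hence the earlier neighbor of $u_5$ is $m_5$. The neighbors of $m_6$ are also $u_6$ and $u_7$. Thus $m_5\prec u_5\prec u_6\prec m_6$, and Lemma 4 gives $m_6\prec m_7\prec\dots\prec m_{12}$.

Altogether, $v_{-4}\prec u_3\prec m_{12}$, and arm 3 hangs from $m_{12}$. So the entry of the vertical bar precedes its exit, and we activate that bar.

**Case $u_4\prec u_3$.** The earlier neighbor of $u_4$ must be $v_5$. Lemma 4 gives $u_4\prec u_3\prec\dots\prec u_{-3}$, and arm 2 hangs from $u_{-3}$. So the entry of the upper bar precedes its exit.

Now suppose there is a lower bar. The neighbors of $v_1$ are $u_0$ and $u_1$, so $u_2\prec u_1\prec v_1\prec v_2\prec v_3$. Hence the earlier neighbor of $u_2$ is $m_1$, and $m_1\prec u_1\prec u_0$. The tiles $u_0$ and $u_{11}$ together separate $m_1$ from the seed, so $u_{11}\prec m_1$.

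The neighbors of $m_0$ are $u_0$, $u_1$ and $(0,-2)$, and the only other neighbor of $(0,-2)$ is $m_1$. Therefore $m_1\prec m_0$, and Lemma 4 gives $m_0\prec m_{-1}\prec m_{-2}\prec m_{-3}$. Arm 1 is attached only at $m_{-2}$ and $m_{-3}$, so it comes after $u_{14}$. Thus the entry of the lower bar also precedes its exit, and we activate the horizontal bars.

The order of the heads respects every arc of this setting, so the setting is acyclic.

*From a setting to a construction.* First build the spiral, taking its tiles after the seed from the north (three), west (three), south (three) and east (one). Then process the nodes in a topological order. At each node, add the following tiles, which we say it *owns*:

1. its entering horizontal line, from the east;
2. its entering vertical line and its own path, from the north, except that the last tile $(2,0)$ comes from the east;
3. any fixed bar whose entry it is, from the east if the bar is vertical and from the north otherwise;
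4. the groups of a switch that Table 2 assigns to it.

A return is continued right after its bar, up to the line entering its target. Its parts below the grid come from the east while descending and from the south while running along the bottom. Its parts to the left come from the west, or from the north while leaving the grid.

| Owner | Vertical bar active | Horizontal bars active |
|---|---|---|
| low corner | 0; then 1, 2 from the north | 0; then 3 from the east |
| entry of the vertical bar | 3, 4, 5, 6 from the east | 6 from the east |
| lower entry | nothing | 1, 4, 7 from the north |
| upper entry | 7, 8 from the north | 2, 5, 8 from the north |

*Table 2: The sweeps of a switch. Group 0 comes from the east until it turns, and then from the north. Without a lower bar, the upper entry performs both of the last two rows.*

The arcs force the order of these sweeps. If the vertical bar is active, it is low corner, vertical entry, upper entry. Otherwise it is low corner, lower entry, upper entry, vertical entry. For both orders, Figure 1 shows that every run touches a tile already present, and that no tile of an earlier sweep lies in a blocking set used by a later one. The arcs also ensure that a bar or arm is built before the lines that start on it.

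We check that the rest of $P$ blocks nothing. A tile owned by $(i,j)$ has $x<100(i+1)-4$ and $y<100(j+1)-4$. Consequently,

$(*)$ every tile with $x\ge100i-4$ and $y\ge100j-4$ has an owner $\ge(i,j)$.

This covers steps 1 and 2 and group 0. Next consider a sweep that builds a fixed bar, or an arm that leads to an exit. If it builds two such arms, take the exit further left. Apart from the switch itself, the blocking sets contain only lines starting on the swept bars and tiles whose owners are $\ge$ that exit. This follows from $(*)$ and the distance between bars. All those owners come later, because there is an arc from the current owner to the exit.

Two sweeps remain: groups 7, 8 from the north, and group 6 from the east. No other bar is collinear with a bar of the switch, so outside the switch their blocking sets contain only tiles with owners $\ge$ the high corner. These come later by the input halves.

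Finally, the entry of each return lies in the shadow of the previous return. So the returns are built from the inside out, and their outward blocking sets are empty when needed. ∎

### 4.3 Formulas in Queue Order

A *queue formula* is a CNF formula with variables $z_1,\dots,z_n$ and clauses $C_1,\dots,C_K$ that has three properties.

- **(Q1)** Every variable occurs with both signs, and all its positive occurrences are in earlier clauses than its negative ones.
- **(Q2)** The indices of the positive literals of $C_t$ form an interval $I_t^+$. Those of the negative literals form an interval $I_t^-$ that lies entirely below $I_t^+$. One of the two may be empty.
- **(Q3)** For $t<t'$, we have $\max I_t^+\le\min I_{t'}^+$ and $\max I_t^-\le\min I_{t'}^-$ whenever the intervals are nonempty.

**Lemma 7.** *Satisfiability of queue formulas is NP-hard.*

*Proof.* We reduce from Planar Monotone Rectilinear 3SAT, which is NP-complete [5]. An instance has clauses of at most three literals, each clause being all positive or all negative. It comes with a crossing-free drawing. The variables are disjoint segments on the $x$-axis. The positive clauses are horizontal segments above the axis and the negative ones below it, joined to their variables by vertical *legs*. After eliminating pure literals, every variable has legs on both sides.

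We keep a queue of new variables, numbered in order of creation. Each of the following operations writes one clause.

- *Open:* append up to three variables and write their disjunction.
- *Copy:* append a variable $z$ and write $\neg\,\mathrm{front}\vee z$.
- *Rotate:* copy, and then remove the front.
- *Merge:* write $\neg\,\mathrm{front}\vee\mathrm{back}$ and remove the front.
- *Close:* remove up to three variables from the front and write the disjunction of their negations.

The queue represents a set of legs, in a cyclic shift of their left-to-right order. Rotations bring any position to the front.

First, open the positive clauses in order of decreasing distance from the axis. By planarity, the legs of each one are consecutive among those present. Second, go once around the queue. For each original variable, rotate its first leg and merge its other legs into the result, which we call its *representative*. Third, go around again, using copies and one rotation to replace each representative by one variable per negative leg. Finally, close the negative clauses in order of increasing distance from the axis. Their legs are again consecutive.

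The result has polynomial size and satisfies (Q1)–(Q3). A satisfying assignment of the instance carries over by giving each new variable the value of its original. Conversely, every positive leg implies its representative, and the representative implies every negative leg. So the values of the representatives satisfy the instance. ∎

### 4.4 From Formulas to Plans

Fix a queue formula. Give $C_t$ the odd *level* $b_t=6t+1$, and let $M=b_K+2$. Let $\beta_j$ and $\delta_j$ be the levels of the first and last clause containing $z_j$. Put $\beta_0=\delta_0=-\infty$ and $\beta_{n+1}=\delta_{n+1}=\infty$.

We describe the plan in real coordinates and scale it afterwards. Define *ports*
$$P_j(m)=(3m-9j,\ 3m+9j)\qquad(-1\le j\le n+1).$$
For $0\le j\le n+1$, *strip* $j$ runs diagonally between the ports $P_j$ on its left and $P_{j-1}$ on its right.

**Cells.** Strip $j$ has a *cell* $(j,m)$ for each $0\le m\le M+1$, with the bars in Table 3.

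| $m$ | Main bar, entry → exit | Spare bar, entry → exit | Crossing |
|---|---|---|---|
| even | $(1,0)\to(1,-9)$ | $(6,-4)\to(-3,-4)$ | $(1,-4)$ |
| odd | $(9,-8)\to(0,-8)$ | $(5,-3)\to(5,-12)$ | $(5,-8)$ |

*Table 3: Coordinates relative to $P_j(m)$. The reflection $(x,y)\mapsto(y+9,x-9)$ exchanges the two rows and preserves dominance.*

The cell is a switch if $\beta_j\le m\le\delta_j+1$. For smaller $m$ it has only its main bar, and for larger $m$ only its spare bar; that bar is fixed. A cell is *false* if its main bar is active and *true* otherwise.

*Wall* $m$ consists of the main bars of the cells $(\cdot,m)$ and the spare bars of the cells $(\cdot,m+1)$. In strip $j$, either of its two bars, if active, leads from $P_j(m)$ to $P_{j-1}(m)$ for even $m$, and the other way for odd $m$. The wall is *broken* in strip $j$ if neither is active, that is, if $(j,m)$ is true and $(j,m+1)$ is false.

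**Returns.** Let $X_m=x(P_{-1}(m))$ and $Y_m=y(P_{n+1}(m))$. For $0\le m\le M$, a return $\rho_m$ connects the end of wall $m$ to the start of wall $m+2$.

- For even $m$, it is vertical. Its entry is $(X_m+3+\frac16,\ y(P_{-1}(m)))$, and its target has ordinate $Y_{m+2}$.
- For odd $m$, it is horizontal. Its entry is $(x(P_{n+1}(m)),\ Y_m+3+\frac13)$, and its target has abscissa $X_{m+2}$.

**Clauses.** Consider $C_t$, and let $b=b_t$. Put $i=\min I_t^+$, or $i=n+1$ if $I_t^+$ is empty. Put $k=\max I_t^-$, or $k=0$ if $I_t^-$ is empty. Then $k<i$. We add a second track alongside wall $b$.

- Lengthen the main bar of $(i,b)$ by $\frac13$ to the left. For each $j>i$, give the main bar of $(j,b)$ a *twin*, shifted by $\frac13$ to the left and lying just below it.
- Lengthen the spare bar of $(k,b+1)$ by $\frac13$ to the right. For each $j<k$, give the spare bar of $(j,b+1)$ a twin, shifted by $\frac13$ to the right and lying just above it.
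- Add a horizontal return $\rho'_b$ with entry $(x(P_{n+1}(b))-\frac13,\ Y_b+3+\frac16)$ and a target of abscissa $X_b+\frac13$.

A twin in a switch becomes its second horizontal bar, and any other twin is fixed. By (Q3), for $j>i$ we have $\beta_j\ge b$, with equality exactly if $j\in I_t^+$. Likewise, for $j<k$ we have $\delta_j\le b$, with equality exactly if $j\in I_t^-$. So all these bars exist. The returns are nested in the order $\dots,\rho_{b-1},\rho'_b,\rho_b,\rho_{b+1},\dots$.

**General position.** Vertical and horizontal bars meet only within switches. Indeed, relative to an even port, the vertical bars of cells are translates of $\{1,8\}\times[-9,0]$ by $(6p+9q,\,6p-9q)$ with $p,q\in\mathbb Z$. Such a translate reaches ordinate $-4$ or $-5$ only if its vertical shift is $0$ or $\pm3$. Its horizontal shift is then $0$ or at least $15$ in absolute value. A vertical return lies below every horizontal bar that reaches its abscissa, and the same holds for horizontal returns with the axes exchanged.

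Translate the drawing into the positive quadrant. Move the bars sideways by distinct amounts below $\frac1{12}$, keeping twins in a switch collinear and fixed twins on their prescribed sides. Scaling by a polynomially large factor now gives a plan. We continue to use unscaled coordinates.

We first show that the strips store values.

**Lemma 8.** *In an acyclic setting, no wall is broken.*

*Proof.* Suppose an even wall $a$ is broken in strip $j$, and take coordinates relative to $P_j(a)$. The input half $(1,0)\to(1,-4)$ gives a path from $P_j(a)$ to $P_{j-1}(a+2)=(15,-3)$. The two active horizontal bars give the path
$$P_{j-1}(a+1)=(12,-6)\to(12,-5)\to(3,-5)\to(6,-4)\to(-3,-4)\to(-3,-3)=P_j(a-1).$$
By reflection, the corresponding paths exist for odd walls. So a broken wall $m$ leads level $m$ to $m+2$, and it leads level $m+1$ to $m-1$.

For every integer $m$, define
$$h_j(m)=\begin{cases}m+2&\text{if wall $m$ is broken in strip $j$,}\\ m-2&\text{if wall $m-1$ is broken in strip $j$,}\\ m&\text{otherwise.}\end{cases}$$
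Consecutive walls cannot both be broken, so $h_j$ is well defined. Broken walls lie between $b_1$ and $b_K$, so $h_j$ moves only levels in $[0,M]$ and keeps them there. Let $f_j$ and $g_j$ be its restrictions to the even and odd integers. Within this range, there are paths from $P_j(a)$ to $P_{j-1}(f_j(a))$ and from $P_{j-1}(b)$ to $P_j(g_j(b))$.

For even $a$ and odd $b$, we claim that
$$f_j(a)>b\iff a>g_j(b).$$
This is clear for $|a-b|\ge3$. For $a=b+1$, both sides say that wall $b$ is not broken. For $a=b-1$, both say that wall $a$ is broken. Hence $F=f_0\circ\dots\circ f_{n+1}$ and $G=g_{n+1}\circ\dots\circ g_0$ also satisfy $F(a)>b\iff a>G(b)$.

If $F(a)<a$, the path from $P_{n+1}(a)$ to $P_{-1}(F(a))$ closes to a cycle through $\rho_{F(a)}$. So $F(a)\ge a$, and likewise $G(b)\ge b$. Now $G(a+1)>a$ implies $F(a)<a+1$. Thus $F$ is the identity, and $f_{n+1}$ is injective.

But a strip with a broken wall has a non-injective $f_j$. If $a$ is its highest broken even wall, then $f_j(a)=f_j(a+2)$. If $b$ is its lowest broken odd wall, then $f_j(b+1)=f_j(b-1)$. So strip $n+1$ has no broken wall, and $f_{n+1}$ is the identity. The same argument now applies to strips $n,n-1,\dots,0$ in turn. ∎

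**Lemma 9.** *If the plan has an acyclic setting, the formula is satisfiable.*

*Proof.* By Lemma 8, every cell above a true cell of the same strip is true. Give $z_j$ the value of the cell of strip $j$ at the level of the last positive occurrence of $z_j$.

Suppose $C_t$ is violated, and let $b,i,k$ be as above. By (Q1), the cells $(j,b)$ with $j\in I_t^+$ are false, and the cells $(j,b+1)$ with $j\in I_t^-$ are true. So both lengthened bars and all twins of this clause are active.

Start at the lengthened bar in strip $k$ and follow wall $b$ to the lengthened bar in strip $i$. Continue through the twins in strips $i+1,\dots,n+1$, the return $\rho'_b$, and the twins in strips $0,\dots,k-1$. This leads back to the start and is a cycle. ∎

For the converse, we need the following form of a result from [7].

**Lemma 10.** *Every nonempty finite family of disjoint axis-parallel segments has a member $q$ such that no other member $p$ satisfies $\mathrm{SW}(p)\le\mathrm{NE}(q)$, where SW and NE denote the lower left and upper right endpoints.*

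*Proof.* List the members with minimal SW points from left to right as $q_1,\dots,q_r$. Suppose none of them has the property. By disjointness, each $q_i$ then has a witness that is another member of the list, and therefore one in $\{q_{i-1},q_{i+1}\}$. The witness of $q_1$ is to its right, and that of $q_r$ is to its left. So two consecutive members are witnesses for each other, which means that they intersect. ∎

**Lemma 11.** *If the formula is satisfiable, the plan has an acyclic setting.*

*Proof.* Give all switches of strip $j$ the value of $z_j$. In every strip, the false cells then lie below the true ones.

Call the arcs of types 2–4 *links*. We count the two arcs of a return as one link, which may end anywhere in its shadow. We will assign *phases* to the links such that
$$\mathrm{end}(p)\le\mathrm{start}(q)\ \Longrightarrow\ \mathrm{phase}(p)\le\mathrm{phase}(q).\tag{$**$}$$
Each return will have a phase of its own.

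This suffices. All links on a cycle would have the same phase. None could be a return, since no return starts in its own shadow. The other links correspond to the active bars and the two pieces of each inactive bar, with the unit interval around the crossing removed. These segments are disjoint once the upper bar of each switch is lifted by a quarter of a grid unit. A cycle among them contradicts Lemma 10.

**Default phases.** Within a strip, put $\varphi_m=m$ if cell $m$ is false and $\varphi_m=m-1$ if it is true. This sequence is nondecreasing. In cell $m$, active bars get phase $\varphi_m$, output halves get $\varphi_{m-1}$, and input halves get $\varphi_{m+1}$. The return $\rho_m$ gets phase $m+\frac12$.

Each coordinate in a cell differs by less than $\frac12$ from its value in Table 3. Every dominance relation therefore also holds for the table values, and we may use those for links of different cells.

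**One strip.** Within a switch, an end is dominated by a start only if they are the exit and the entry of perpendicular bars. Then $(**)$ holds. Fixed twins have equal phases.

Now compare an end in cell $m$ with a start in cell $m+d$. By reflection, assume that $m$ is even. The possible ends are $(1,-9)$, $(-3,-4)$ and the crossing $(1,-4)$.

- For $d\ge2$, the end has phase at most $\varphi_{m+1}$, and the start has phase at least $\varphi_{m+1}$.
- For $d=1$, the possible starts are $(12,-5)$, $(8,0)$ and the crossing $(8,-5)$. All have phase at least $\varphi_m$, which settles the two exits. The end $(1,-4)$ is dominated only by the entry $(8,0)$, whose phase is at least $\varphi_{m+1}$.
- For $d<0$, the only relation is $(1,-9)\le(2,-6)$, from the main exit of cell $m$ to the spare entry of cell $m-1$. If cell $m$ is true, this end has phase $\varphi_{m-1}$, and the start has at least that phase. If cell $m$ is false, so is cell $m-1$, and both have phase $\varphi_m$.

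**Different strips.** In cell $m$, ends at the main exit, spare exit and crossing have phases at most $m$, $m-1$ and $m+1$, respectively. Starts at the main entry, spare entry and crossing have phases at least $m$, $m-1$ and $m-2$. Table 3 then gives the following bounds in strip $j$, for even $a$ and odd $b$.

1. Ends of phase $\ge a+1$ have $y\ge y(P_j(a))-5$. Starts of phase $\le a+1$ have $y\le y(P_j(a))+2$.
2. Ends of phase $\ge b+1$ have $x\ge x(P_{j-1}(b))-5$. Starts of phase $\le b+1$ have $x\le x(P_{j-1}(b))+2$.
3. Ends of phase $\ge b$ have $x\ge x(P_j(b))$. The only exception is the crossing of $(j,b-1)$, two units further left. It occurs only if that cell is a switch and $(j,b)$ is false.
4. Starts of phase $\le b$ have $x\le x(P_{j-1}(b))$. The only exception is the crossing of $(j,b+2)$, two units further right. It occurs only if that cell is a switch and $(j,b+1)$ is true.

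Suppose an end has a larger phase than a start in another strip. If the start's strip is further right, choose an even $a$ with $a+1$ weakly between the two phases. Consecutive strips are shifted by 9, so bound 1 puts the start strictly below the end. If the start's strip is further left, bound 2 similarly puts it strictly to the left. So $(**)$ holds.

**Returns.** By bounds 1 and 2, the entry of $\rho_m$ dominates no end of a cell link of phase $\ge m+1$. They also show that its shadow contains no start of phase $\le m$. No return starts in the shadow of a later one.

**Clauses.** It remains to give each $\rho'_b$ a phase. This is where we use that the clause at level $b$ is satisfied.

*Suppose a positive literal is true.* Let $j^*$ be the largest index of such a literal. The twins of this clause in strips $j>j^*$ are active. Lower their phase from $b$ to $b-1$, and give $\rho'_b$ phase $b-\frac14$. We must check that none of these links starts at a point dominating an end of phase $\ge b$.

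In strips $j\ge j^*$, the exception in bound 3 does not occur. Moreover, every exit that this clause moved to the left now has phase at most $b-1$ there. So for $j\ge j^*$, all ends of phase $\ge b$ in strips $\le j$ have actual abscissa at least $x(P_j(b))$. They lie strictly to the right of the entry of the twin in strip $j+1$, or of $\rho'_b$ if $j=n+1$.

By bound 1 with $a=b-1$, the ends of phase $\ge b$ in strips $\ge j+1$ lie above that twin's entry. The table values tie only within cell $(j+1,b)$, where the twin is the lower bar. Finally, no lowered twin starts in the shadow of $\rho_{b-1}$ or of a later return. By bounds 1 and 2, no link of phase $\le b-1$ starts in the shadow of $\rho'_b$.

*Otherwise a negative literal is true.* Let $j^*$ be the smallest index in $I_t^-$ of a false variable. The twins of this clause in strips $j<j^*$ are active. Raise their phase from $b$ to $b+1$, and give $\rho'_b$ phase $b+\frac14$. We must check that none of these links ends at a point dominated by a start of phase $\le b$.

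In strips $j\le j^*$, the exception in bound 4 does not occur. Moreover, every entry that this clause moved to the right now has phase at least $b+1$ there. So for $-1\le j<j^*$, all starts of phase $\le b$ in strips $\ge j+1$ have actual abscissa at most $x(P_j(b))$. They lie strictly to the left of the exit of the twin in strip $j$, or of the target of $\rho'_b$ if $j=-1$.

By bound 1 with $a=b-1$, the starts of phase $\le b$ in strips $\le j$ lie below that twin's exit. The table values tie only within cell $(j,b+1)$, where the twin is the upper bar. The same bound keeps all starts of phase $\le b$ below the exit of $\rho'_b$. The raised exits have $x>x(P_{n+1}(b))$ and $y>y(P_{-1}(b))$, so no entry of a return of phase below $b+1$ dominates them. The entry of $\rho'_b$ is dominated by that of $\rho_b$, which we have already checked.

This establishes $(**)$. ∎

*Proof of Theorem 3.* By Lemmas 7, 9 and 11, it is NP-hard to decide whether a plan of polynomial size has an acyclic setting. Apply Lemma 6 to the plan. If the resulting set of tiles is disconnected, output a fixed non-constructible polyomino instead, such as the one in [4, Fig. 3]. Lemma 6 also covers the version with a prescribed seed. ∎

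## 5 Conclusion/Future Work

In the plane, TAP takes linear time without holes and is NP-complete with them. Several cases in between deserve attention.

Our polyominoes have many holes. Is TAP fixed-parameter tractable in their number? The switch contains $2\times2$ blocks and relies on single-tile offsets. Does hardness persist for polyominoes without such blocks, or for shapes scaled by a constant factor? Finally, Lemma 4 depends on tiles moving in straight lines, so our reduction does not decide the planar case of the single step model of [8].
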